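\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title[An effective Bohr correspondence]{An effective Bohr correspondence for Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Let $f(s)=\sum_{n\leq N}a_n n^{-s}$ be a Dirichlet polynomial with arbitrary complex coefficients. We prove that the values $f(it)$ for $0\leq t\leq T$ are distributed like the values of $f$ on the infinite torus, with discrepancy $O(\log N\log\log T/\sqrt{\log T})$. When $\log T\geq(\log N)^{2+\varepsilon}$, we also prove that the $L^p$ mean of $f$ on this interval is asymptotic to its $\mathscr{H}^p$ norm for every $0<p<\infty$, and that the zeros of $f$ up to height $T$ follow the law of Jessen and Tornehave. All estimates are uniform in the coefficients. No fixed power $T=N^A$ suffices for the $L^p$ asymptotic, unless $p$ is an even integer.
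\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
Consider a Dirichlet polynomial and its twists
\[f(s)=\sum_{n\leq N}a_n n^{-s},\qquad f_\chi(s):=\sum_{n\leq N}a_n\chi(n)n^{-s}.\]
Here $\chi$ runs through the unimodular completely multiplicative functions, which form the infinite torus $\mathbb{T}^\infty$ with Haar measure $m$. By Kronecker's theorem, the curve $\chi_t(n):=n^{-it}$ is equidistributed in $\mathbb{T}^\infty$. This is Bohr's correspondence, and for $0<p<\infty$ it yields the formula
\begin{equation} \label{eq:bohr}
	\|f\|_{\mathscr{H}^p}^p:=\int_{\mathbb{T}^\infty}|f_\chi(0)|^p\,dm(\chi)=\lim_{T\to\infty}\frac{1}{T}\int_0^T|f(it)|^p\,dt
\end{equation}
on which the theory of the Hardy spaces $\mathscr{H}^p$ of Dirichlet series rests \cite{Bayart02}. We ask how large $T$ must be, in terms of $N$ alone, before the interval $[0,T]$ can replace the torus.

For $p=2$, Hilbert's inequality in the form due to Montgomery and Vaughan \cite{MV74} shows that the relative error in \eqref{eq:bohr} is $O(N/T)$. Taking powers of $f$, we get $O(N^{p/2}/T)$ when $p$ is an even integer. For other $p$, the general tools are a quantitative Kronecker theorem or polynomial approximation on the range of $f$, and both require $\log T$ to exceed a power of $N$. We will show that it is enough for $\log T$ to be slightly larger than $(\log N)^2$.

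Let $N\geq2$ and let $d$ be an integer with $1\leq d\leq \log N/\log 2$. We write $\mathscr{P}(N,d)$ for the space of Dirichlet polynomials supported on the integers $n\leq N$ with at most $d$ prime factors, counted with multiplicity. Throughout the paper,
\[T=N^A\quad\text{with } A\geq3,\qquad\text{and}\qquad \eta:=\sqrt{\frac{d}{A}}\,\log A.\]
The largest admissible $d$ puts no restriction on $f$, and we always have
\[\eta\leq\frac{2\log N\,\log\log T}{\sqrt{\log T}}.\]
The letters $C$ and $c$ denote positive constants which are absolute unless they carry a subscript $p$. Our main results are the following two theorems.

\begin{thm} \label{thm:dist}
	If $f\in\mathscr{P}(N,d)$ and $\mathcal{D}$ is an open disc or half-plane, then
	\[\left|\frac{1}{T}\operatorname{meas}\{0\leq t\leq T\,:\,f(it)\in\mathcal{D}\}-m\{\chi\,:\,f_\chi(0)\in\mathcal{D}\}\right|\leq C\eta.\]
\end{thm}

\begin{thm} \label{thm:mean}
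	Let $0<p<\infty$. If $f\in\mathscr{P}(N,d)$ and $\eta\leq c_p$, then
	\[\left|\frac{1}{T}\int_0^T|f(it)|^p\,dt-\|f\|_{\mathscr{H}^p}^p\right|\leq C_p\,\eta^{\min(p,1)}\|f\|_{\mathscr{H}^p}^p.\]
\end{thm}

Since $\mathscr{P}(N,d)$ is invariant under translations of $s$, both results apply to any interval of length $T$ on any vertical line. Theorem~\ref{thm:mean} is not a consequence of Theorem~\ref{thm:dist}, because the integral over $\mathbb{T}^\infty$ in \eqref{eq:bohr} may be carried by a set whose measure is exponentially small in $d$.

For bounded $d$, the errors tend to $0$ as soon as $A\to\infty$. This cannot be improved, so the even integers really are exceptional.

\begin{thm} \label{thm:sharp}
	Fix $A\geq3$ and suppose that $p>0$ is not an even integer. There are a sequence of integers $N\to\infty$ and polynomials $f_N\in\mathscr{P}(N,1)$ with $\|f_N\|_{\mathscr{H}^p}=1$ such that $T^{-1}\int_0^T|f_N(it)|^p\,dt$ converges to a limit different from $1$.
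\end{thm}

For unrestricted $f$ we do not know the true threshold. It lies between $A\to\infty$ and $A=(\log N)^{1+\varepsilon}$.

Our last result concerns zeros. For $f\not\equiv0$, the Jessen function
\[\mathscr{J}(\sigma):=\int_{\mathbb{T}^\infty}\log|f_\chi(\sigma)|\,dm(\chi)\]
is convex, and $\mu:=\mathscr{J}''$ is a positive measure of mass at most $\log N$. Jessen and Tornehave \cite{JT45} showed that $\mu/(2\pi)$ is the limiting density of the real parts of the zeros of a fixed $f$. Let $\mathcal{N}(\sigma,T)$ count, with multiplicity, the zeros $\beta+i\gamma$ of $f$ with $\beta>\sigma$ and $0\leq\gamma\leq T$.

\begin{thm} \label{thm:zeros}
	If $f\in\mathscr{P}(N,d)$ and $f\not\equiv0$, then for all real $\sigma$ and all $h>0$,
	\[\mu\big([\sigma+h,\infty)\big)-E\leq\frac{2\pi}{T}\mathcal{N}(\sigma,T)\leq\mu\big([\sigma-h,\infty)\big)+E,\]
	where $E=C\eta^{1/6}(\log N+d/h)$.
\end{thm}

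We came to these questions through Brevig's work \cite{Brevig17} on composition operators. He expresses the largest norm of such an operator on $\mathscr{H}^2$ through the means
\begin{equation} \label{eq:poisson}
	\frac{\alpha}{\pi}\int_{-\infty}^\infty|f(\theta+it)|^p\,\frac{dt}{\alpha^2+t^2}
\end{equation}
with $p=2$. These are used twice: with $\theta=0$ and $\alpha\to\infty$ to recover the norm of $\mathscr{H}^2$, and with $\theta=1/2$ and $\alpha$ fixed, where they become a Hilbert-type form. When $p$ is not an even integer there is no such form, and each use turns into a problem. The second is the local embedding problem. Its answer is negative for $p<2$ by a theorem of Harper \cite{Harper20}, and positive for $p>2$ by recent work of Chen, Fang, Guo, Hou, Shao and Zhou \cite{CFGHSZ} and of Andersson and Brevig \cite{AB26}. Theorem~\ref{thm:mean} addresses the first, and it includes the range $p<2$ where the local embedding fails.

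For special coefficients, much longer sums have been compared with their random models. We refer to Harper \cite{Harper23,Harper26} for low moments of zeta sums with multiplicative weights, to \cite{Mom26} for moments of order between $2$ and $4$, and to Lamzouri, Lester and Radziwi{\l}{\l} \cite{LLR19} for the distribution of $\log\zeta$. These arguments depend on Euler products.

The work closest to ours comes from theoretical computer science. Kane \cite{Kane11a} proved that the sign of a polynomial in Gaussian variables is almost determined in law by a number of joint moments which does not depend on the dimension, and a nearly optimal number was recently found in \cite{PTF26}. Part (a) of Theorem~\ref{thm:torus} below is a counterpart of these results on the torus. We do not use them, but we borrow from \cite{Kane11b,KM22} the idea of comparing a polynomial with its successive derivatives.

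Our plan is to bound quotients of trigonometric polynomials from below by polynomials of small degree. This leads to a problem of weighted $L^2$ approximation. We solve it independently of the number of variables by averaging the wave equation, as in Cheeger, Gromov and Taylor \cite{CGT82}, against a kernel of the kind introduced by Ingham \cite{Ingham34}.

Five sections follow. In Section~\ref{sec:reduction} we deduce Theorems~\ref{thm:dist} and~\ref{thm:mean} from a result about measures on a torus, and we prove Theorem~\ref{thm:sharp}. The approximation problem is treated in Section~\ref{sec:wave} and the result on the torus is proved in Section~\ref{sec:torus}. Section~\ref{sec:zeros} deals with zeros, while Section~\ref{sec:remarks} records two variants and two questions.

\section{Proof of Theorems~\ref{thm:dist}, \ref{thm:mean} and \ref{thm:sharp}} \label{sec:reduction}
Fix positive integers $\ell_1,\ldots,\ell_L$, and let $m$ also denote the Haar measure of $\mathbb{T}^L=(\mathbb{R}/2\pi\mathbb{Z})^L$. For $\alpha\in\mathbb{Z}^L$, set
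\[\deg\alpha:=\sum_{j=1}^L\ell_j|\alpha_j|\qquad\text{and}\qquad|\alpha|:=\Bigg(\sum_{j=1}^L\ell_j^2\alpha_j^2\Bigg)^{1/2}.\]
Since the numbers $\ell_j\alpha_j$ are integers,
\begin{equation} \label{eq:norms}
	|\alpha|\leq\deg\alpha\leq|\alpha|^2.
\end{equation}
The \emph{degree} of a trigonometric polynomial $P(\theta)=\sum_\alpha\widehat{P}(\alpha)e^{i\alpha\cdot\theta}$ is the largest value of $\deg\alpha$ on its spectrum. It is subadditive under products.

\begin{defn}
	A probability measure $\nu$ on $\mathbb{T}^L$ is \emph{$k$-uniform} if $\int P\,d\nu=\int P\,dm$ for every trigonometric polynomial $P$ of degree at most $k$.
\end{defn}

The constants in the next result depend neither on $L$ nor on the $\ell_j$.

\begin{thm} \label{thm:torus}
	Let $K\geq2$ and let $\nu$ be $3K^2$-uniform. Let $P$ be a trigonometric polynomial of degree at most $D$, where $D$ is a positive integer, and set $\delta:=D\log K/K$.
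	\begin{itemize}
		\item[(a)] If $P$ is real, then $|\nu\{P>0\}-m\{P>0\}|\leq C\delta$.
		\item[(b)] If $0<p<2$ and $\delta\leq c_p$, then
		\[\left|\int|P|^p\,d\nu-\int|P|^p\,dm\right|\leq C_p\,\delta^p\int|P|^p\,dm.\]
	\end{itemize}
\end{thm}

We take Theorem~\ref{thm:torus} for granted until Section~\ref{sec:torus}.

\begin{proof}[Proof of Theorems~\ref{thm:dist} and \ref{thm:mean}]
	We may assume that $\eta$ is small, so that $A/d$ is large. Let $q_1,\ldots,q_L$ be the primes up to $N$ and write $\chi(q_j)=e^{i\theta_j}$. Choose
	\[\ell_j:=\left\lceil\frac{d\log q_j}{\log N}\right\rceil\qquad\text{and}\qquad K:=\sqrt{\frac{dA}{6}}.\]
	If $n\leq N$ has at most $d$ prime factors, then $\chi(n)$ has degree at most $2d$. Since $K\leq A$, we also have $\delta\leq\sqrt{6}\,(D/d)\,\eta$ in Theorem~\ref{thm:torus}.

	Suppose that $0<\deg\alpha\leq3K^2$ and write $\prod_jq_j^{\alpha_j}=n/n'$ in lowest terms. Then $\log(nn')\leq3K^2(\log N)/d=(\log T)/2$, and hence
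	\begin{equation} \label{eq:gap}
		|\log(n/n')|\geq\frac{1}{\max(n,n')}\geq T^{-1/2}.
	\end{equation}
	Selberg's construction (see \cite{Vaaler85}) provides integrable functions $\omega_-\leq\mathbf{1}_{[0,T]}\leq\omega_+$ with integrals $T\mp2\pi\sqrt{T}$, respectively, such that $\int\omega_\pm(t)e^{-i\xi t}\,dt=0$ for $|\xi|\geq T^{-1/2}$. Normalize the non-negative functions $\omega_+$ and $\omega_+-\omega_-$ to be probability densities, and let $\nu_1$ and $\nu_2$ be their images under $t\mapsto\chi_t$. Both measures are $3K^2$-uniform by \eqref{eq:gap}. For every bounded Borel function $\Psi\geq0$ on $\mathbb{T}^L$,
	\begin{equation} \label{eq:selberg}
		\left|\frac{1}{T}\int_0^T\Psi(\chi_t)\,dt-\int\Psi\,d\nu_1\right|\leq\frac{4\pi}{\sqrt{T}}\int\Psi\,d(\nu_1+\nu_2).
	\end{equation}
	Note that $T^{-1/2}\leq2^{-A/2}\leq\eta$.

	Now let $P(\chi)=\sum c_{n,n'}\chi(n)\overline{\chi(n')}$ be any Hermitian form in which $n,n'\leq N$ have at most $d$ prime factors. Its degree is at most $4d$, so Theorem~\ref{thm:torus}~(a) and \eqref{eq:selberg} give
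	\begin{equation} \label{eq:herm}
		\left|\frac{1}{T}\operatorname{meas}\{0\leq t\leq T\,:\,P(\chi_t)>0\}-m\{P>0\}\right|\leq C\eta.
	\end{equation}
	Set $F(\chi):=f_\chi(0)$. Since $\chi(1)=1$, we may take $P=r^2-|F-z|^2$ or $P=\mre(zF)-r$. This proves Theorem~\ref{thm:dist}.

	For $p<2$, Theorem~\ref{thm:mean} follows from \eqref{eq:selberg} and Theorem~\ref{thm:torus}~(b) with $P=F$. For $p\geq2$, we set $k=\lfloor p\rfloor$ and use $P=F^k$ with the exponent $p/k\in[1,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
	Fix an integer $k>A$. The logarithms of the products of $k$ distinct primes up to $N$ lie in $[0,k\log N]$. By Chebyshev's estimate and the pigeonhole principle, two of them differ by $O_k(N^{-k}(\log N)^{k+1})$. After cancelling common factors, we have distinct primes $r_1,\ldots,r_{2l}\leq N$ with $1\leq l\leq k$ and
	\[\log\frac{r_1\cdots r_l}{r_{l+1}\cdots r_{2l}}=o\left(\frac{1}{T}\right).\]
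	Pass to a sequence of $N$ along which $l$ is constant and the distribution of $(r_1^{-it},\ldots,r_{2l}^{-it})$ on $[0,T]$ converges weakly. The limit $\nu$ is supported on the set where $z_1\cdots z_l=z_{l+1}\cdots z_{2l}$, so $\nu\neq m$.

	Rudin's equimeasurability theorem \cite{Rudin76} states that if $p$ is not an even integer, then the integrals of $|1+b_1z_1+\cdots+b_{2l}z_{2l}|^p$ for $b\in\mathbb{C}^{2l}$ determine a compactly supported probability measure on $\mathbb{C}^{2l}$. Hence there is some $b$ for which the integrals against $\nu$ and $m$ differ. The $\mathscr{H}^p$ norm of $1+\sum_jb_jr_j^{-s}$ does not depend on $N$, and we obtain $f_N$ by normalizing this polynomial.
\end{proof}

\section{Weighted approximation and the wave equation} \label{sec:wave}
On $\mathbb{T}^L$ we use the derivatives $\partial_j:=\ell_j\,\partial/\partial\theta_j$ and the gradient $\nabla:=(\partial_1,\ldots,\partial_L)$. The operator $\sum_j\partial_j^2$ multiplies $e^{i\alpha\cdot\theta}$ by $-|\alpha|^2$. We begin with a Jackson inequality in which the size of the weight enters only through an iterated logarithm.

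\begin{lem} \label{lem:jackson}
	There is an absolute constant $C_0\geq1$ with the following property. Let $R\geq2$ and $\rho,K>0$ satisfy $\rho K\geq C_0\log R$. Let $W$ be a Lipschitz function with $1\leq W\leq e^R$ and $|\nabla W|\leq W/\rho$ almost everywhere. For every smooth $G$ there is a trigonometric polynomial $Q$ of degree at most $K^2$ such that $\|Q\|_{L^2(m)}\leq\|G\|_{L^2(m)}$ and
	\[\int W|Q-G|^2\,dm\leq\frac{C}{K^2}\int W|\nabla G|^2\,dm.\]
\end{lem}

\begin{proof}
	Write $\|\cdot\|_W$ for the norm of $L^2(W\,dm)$. The function
	\[u(t,\theta):=\sum_\alpha\widehat{G}(\alpha)\cos(t|\alpha|)e^{i\alpha\cdot\theta}\]
	solves $u_{tt}=\sum_j\partial_j^2u$ with $u(0)=G$ and $u_t(0)=0$. Set $\mathcal{E}(t):=\|u_t\|_W^2+\|\nabla u\|_W^2$. Integration by parts gives
	\[|\mathcal{E}'(t)|=\left|2\mre\int\overline{u_t}\,\nabla W\cdot\nabla u\,dm\right|\leq\frac{\mathcal{E}(t)}{\rho},\]
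	so $\mathcal{E}(t)\leq e^{|t|/\rho}\mathcal{E}(0)$. The unweighted energy is conserved, so we also have $\mathcal{E}(t)\leq e^R\mathcal{E}(0)$. Integrating $u_t$, we get
	\begin{equation} \label{eq:energy}
		\|u(t)-G\|_W\leq|t|\,e^{\min(|t|/\rho,\,R)}\,\|\nabla G\|_W.
	\end{equation}

	Let $\sinc x:=(\sin x)/x$ and $M:=\lceil R\rceil$, and define $a$ by $a\sum_{j\leq M}1/j=1/4$. Let $\kappa$ be the probability density on $\mathbb{R}$ proportional to
	\[\sinc^4(t/8)\prod_{j=1}^M\sinc^2(at/j).\]
	This function is even and of exponential type $1$, so $\widehat{\kappa}$ is supported in $[-1,1]$. It is bounded below on $[-1,1]$ by an absolute constant, since $\sum_j j^{-2}$ converges. Each factor with $j\leq a|t|/e$ is at most $e^{-2}$, whence
	\begin{equation} \label{eq:kernel}
		\kappa(t)\leq C(1+|t|)^{-4}e^{-\min(a|t|/e,\,R)}.
	\end{equation}
	Set $Q:=\int\kappa(t)u(t/K)\,dt$. Then $\widehat{Q}(\alpha)=\widehat{\kappa}(|\alpha|/K)\widehat{G}(\alpha)$. This gives the bound on $\|Q\|_{L^2(m)}$ and, by \eqref{eq:norms}, the bound on the degree. If $C_0$ is large enough, then $1/(\rho K)\leq a/e$. We conclude from \eqref{eq:energy} and \eqref{eq:kernel} that
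	\[\|Q-G\|_W\leq\int\kappa(t)\|u(t/K)-G\|_W\,dt\leq\frac{C}{K}\|\nabla G\|_W. \qedhere\]
\end{proof}

To dispose of the upper bound on the weight, we need two standard inequalities. First, if $g$ is real and smooth, $|\nabla g|\leq\Lambda$ and $m\{g\leq y\}\geq1/2$, then
\begin{equation} \label{eq:conc}
	m\{g>y+x\}\leq\exp\left(-\frac{x^2}{4\pi\Lambda^2}\right)\qquad(x>0).
\end{equation}
This is Gaussian concentration (see \cite[Ch.~2]{Ledoux01}), because $\ell_j\geq1$ and the uniform measure on $[0,2\pi]$ is the image of the standard Gaussian measure under a $\sqrt{2\pi}$-Lipschitz map. Second, if $Q$ has degree at most $k$, then
\begin{equation} \label{eq:hyper}
	\|Q\|_{L^4(m)}\leq3^{k/2}\|Q\|_{L^2(m)}.
\end{equation}
Indeed, convolution with the Poisson kernel of radius $3^{-1/2}$ is a contraction from $L^2(\mathbb{T})$ to $L^4(\mathbb{T})$ by \cite{Weissler80}, and Minkowski's inequality extends this to $\mathbb{T}^L$.

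The next lemma carries lower bounds from $m$ to $\nu$.

\begin{lem} \label{lem:transfer}
	Let $K$ exceed a sufficiently large absolute constant, let $\nu$ be $3K^2$-uniform and set $\rho:=3C_0\log K/K$. Suppose that $U$ and $B$ are trigonometric polynomials of degree at most $K^2$ such that
	\[B\geq\max(1,|U|^2),\qquad|\nabla B|\leq B/\rho,\qquad m\{B\leq e^{K^2}\}\geq1/2.\]
	Then
	\[\int\frac{|U|^2}{B}\,d\nu\geq\int\frac{|U|^2}{B}\,dm-\frac{C}{K^2}\int B\left|\nabla\frac{U}{B}\right|^2dm-e^{-K^3}.\]
\end{lem}

\begin{proof}
	Set $G:=U/B$, so that $|G|\leq1$. Let $Q$ be given by Lemma~\ref{lem:jackson} with $R=K^3$ and $W=\min(B,e^R)$. The right hand side of the identity
	\[\frac{|U|^2}{B}-B|Q-G|^2=2\mre(\overline{U}Q)-B|Q|^2\]
	has degree at most $3K^2$, so its integrals against $\nu$ and $m$ agree. Hence
	\[\int\frac{|U|^2}{B}\,d\nu\geq\int\frac{|U|^2}{B}\,dm-\int B|Q-G|^2\,dm.\]
	Lemma~\ref{lem:jackson} takes care of the part of the last integral where $B\leq e^R$. For the rest, we apply \eqref{eq:conc} to $\log B$ with $\Lambda=K$ and $y=K^2$. For large $K$ this gives
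	\[\int_{B>e^R}B^2\,dm\leq\sum_{j\geq K^3-1}\exp\left(2j+2-\frac{j^2}{16\pi K^2}\right)\leq e^{-cK^4}.\]
	By \eqref{eq:hyper}, $\|Q-G\|_{L^4(m)}^2\leq4\cdot3^{K^2}$. The Cauchy--Schwarz inequality now shows that the integral of $B|Q-G|^2$ over $\{B>e^R\}$ is at most $e^{-K^3}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:torus}} \label{sec:torus}
We would like to use Lemma~\ref{lem:transfer} with denominators such as $\lambda^2+|P|^2$, but their logarithmic gradients are large near the zeros of $P$. We will therefore enlarge $|P|^2$, and the following lemma controls the cost.

Recall that a trigonometric polynomial $g\not\equiv0$ in one variable, of degree at most $D$ in the usual sense, can be factored as
\begin{equation} \label{eq:factor}
	g(t)=z_0e^{ikt}\prod_{j\geq1}\big(1-z_je^{\pm it}\big),
\end{equation}
where $|k|\leq D$ and the product has at most $2D$ factors, each with $|z_j|\leq1$.

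\begin{lem} \label{lem:bernstein}
	Let $\mathbf{P}$ be a trigonometric polynomial on $\mathbb{T}^L$ of degree at most $D$ with coefficients in a Hilbert space. For $x>0$ and $0<p\leq2$,
	\[m\{|\nabla\mathbf{P}|>x|\mathbf{P}|\}\leq\frac{CD}{x}\qquad\text{and}\qquad\int|\nabla\mathbf{P}|^p\,dm\leq64D^p\int|\mathbf{P}|^p\,dm,\]
	where $|\nabla\mathbf{P}|^2=\sum_j|\partial_j\mathbf{P}|^2$.
\end{lem}

\begin{proof}
	Consider first $g$ as in \eqref{eq:factor}. Bernstein's inequality $\|g'\|_p\leq D\|g\|_p$ holds for every $p>0$, by a theorem of Arestov \cite{Arestov81}. Moreover,
	\[|g'(t)/g(t)|\leq3D+|h_+(e^{it})|+|h_-(e^{-it})|,\]
	where $h_\pm(z)$ is the sum of $1/(1-z_jz)$ over the factors with the corresponding sign. These functions have non-negative real part in the unit disc, and $h_\pm(0)\leq2D$. The bounded harmonic function $\mre(h_\pm/(h_\pm+x))$ is non-negative, and it is at least $1/2$ where $|h_\pm|\geq x$. By the mean value property, $|h_\pm|\geq x$ on at most a proportion $4D/x$ of the circle. Consequently, $|g'|>x|g|$ on at most a proportion $CD/x$ of the circle.

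	In the general case, let $P_k$ be the coordinates of $\mathbf{P}$ in an orthonormal basis for the span of its coefficients. For independent random signs $\varepsilon_j$ and $\varepsilon_k'$, set
	\[g(t):=\sum_k\varepsilon_k'P_k(\theta_1+t\varepsilon_1\ell_1,\ldots,\theta_L+t\varepsilon_L\ell_L).\]
	This has degree at most $D$ in $t$. For fixed $\theta$,
	\[\mathbb{E}|g(0)|^2=|\mathbf{P}(\theta)|^2,\qquad\mathbb{E}|g'(0)|^2=|\nabla\mathbf{P}(\theta)|^2,\qquad\mathbb{E}|g'(0)|^4\leq9|\nabla\mathbf{P}(\theta)|^4,\]
	the last by two applications of Khintchine's inequality. The Paley--Zygmund inequality shows that $|g'(0)|\geq|\nabla\mathbf{P}(\theta)|/2$ with probability at least $1/16$, while $|g(0)|>6|\mathbf{P}(\theta)|$ with probability at most $1/36$. Thus, if $|\nabla\mathbf{P}(\theta)|>x|\mathbf{P}(\theta)|$, then $|g'(0)|>x|g(0)|/12$ with probability at least $1/30$. We also get
	\[|\nabla\mathbf{P}(\theta)|^p\leq64\,\mathbb{E}|g'(0)|^p\qquad\text{and}\qquad\mathbb{E}|g(0)|^p\leq|\mathbf{P}(\theta)|^p.\]
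	When $\theta$ is chosen according to $m$, the law of $(g(t),g'(t))$ does not depend on $t$. Both claims follow by averaging over $t$ and using the estimates in one variable.
\end{proof}

We now fix $P\not\equiv0$ as in Theorem~\ref{thm:torus}. We may assume that $\delta$ is small. Then $K$ is large, $4D\leq K^2$, and
\[\tau:=10\rho=30C_0\log K/K\]
satisfies $\tau K\geq2$ and $\tau D=30C_0\delta\leq1/2$. Let $\nabla^jP$ be the tensor of all derivatives of order $j$, and set
\[\mathbf{P}:=\big(P,\tau\nabla P,\tau^2\nabla^2P,\ldots\big).\]
Since $\tau|\alpha|\leq1/2$ on the spectrum of $P$, this is a trigonometric polynomial of degree at most $D$ with coefficients in $\bigoplus_{j\geq0}(\mathbb{C}^L)^{\otimes j}$. Define
\[v:=|\mathbf{P}|^2\qquad\text{and}\qquad V:=v-|P|^2=\tau^2|\nabla\mathbf{P}|^2.\]
Then $v$ is a trigonometric polynomial of degree at most $2D$. It is strictly positive, since $P$ cannot vanish to infinite order. Moreover,
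\begin{equation} \label{eq:grad}
	|\nabla P|\leq\frac{\sqrt{V}}{\tau}\qquad\text{and}\qquad|\nabla v|\leq\frac{2\sqrt{vV}}{\tau}\leq\frac{2v}{\tau}.
\end{equation}
Lemma~\ref{lem:bernstein} gives $m\{V/v>x^2\}\leq C\tau D/x$. As $V\leq v$, the two parts of that lemma yield
\begin{equation} \label{eq:Vsmall}
	\int\frac{V}{v}\,dm\leq C\delta\qquad\text{and}\qquad\int V^{p/2}\,dm\leq C\delta^p\int v^{p/2}\,dm.
\end{equation}
Finally, we multiply $P$ by a positive constant to make $1$ a median of $v$ with respect to $m$, and we set $X:=e^{K^2/10}$.

\begin{proof}[Proof of Theorem~\ref{thm:torus} (a)]
	For $\lambda>0$, set $b:=\lambda^2-\lambda P+v$. Since $P^2\leq v$,
	\[\lambda|P|\leq\tfrac{1}{2}(\lambda^2+v)\leq b\leq\tfrac{3}{2}(\lambda^2+v).\]
	From \eqref{eq:grad} we get $|\nabla b|\leq\sqrt{10bV}/\tau\leq5b/\tau$. If $X^{-1}\leq\lambda\leq X$, then
	\[U:=2X^2\lambda P\qquad\text{and}\qquad B:=(2X^2b)^2\]
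	satisfy the assumptions of Lemma~\ref{lem:transfer}, since $B\leq36X^8$ where $v\leq1$. We compute
	\[B\left|\nabla\frac{U}{B}\right|^2=\left|\frac{\lambda\nabla P}{b}-\frac{2\lambda P\nabla b}{b^2}\right|^2\leq\frac{C}{\tau^2}\frac{\lambda^2V}{(\lambda^2+v)^2}.\]
	Hence, for $X^{-1}\leq\lambda\leq X$,
	\begin{equation} \label{eq:onescale}
		\int\frac{\lambda^2P^2}{b^2}\,d\nu\geq\int\frac{\lambda^2P^2}{b^2}\,dm-C\int\frac{\lambda^2V}{(\lambda^2+v)^2}\,dm-e^{-K^3}.
	\end{equation}
	We are going to integrate against $d\lambda/\lambda$. Observe that
	\[\int_0^\infty\frac{\lambda^2V}{(\lambda^2+v)^2}\,\frac{d\lambda}{\lambda}=\frac{V}{2v}\qquad\text{and}\qquad\int_0^\infty\frac{\lambda^2P^2}{b^2}\,\frac{d\lambda}{\lambda}=\Phi\left(\frac{P}{\sqrt{v}}\right),\]
	where
	\[\Phi(y):=\int_0^\infty\frac{y^2x}{(x^2-xy+1)^2}\,dx\qquad(-1\leq y\leq1).\]
	The last integrand is at most $4x/(1+x^2)^2$. At points where $X^{-1}\leq v\leq X$, the values of $\lambda$ outside $[X^{-1},X]$ therefore contribute at most $C/X$ to $\Phi(P/\sqrt{v})$. The remaining points have $m$-measure at most $2e^{-cK^2}$, by \eqref{eq:conc} applied to $\pm\log v$ with $\Lambda=K$. Since $e^{-cK^2}\leq C\delta$, we obtain from \eqref{eq:Vsmall} and \eqref{eq:onescale} that
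	\begin{equation} \label{eq:Phi}
		\int\Phi(P/\sqrt{v})\,d\nu\geq\int\Phi(P/\sqrt{v})\,dm-C\delta.
	\end{equation}

	The function $\Phi$ is smooth, it decreases on $[-1,0]$ and increases on $[0,1]$, and $\Phi(1)>\Phi(-1)$. Let $\Psi$ equal $\Phi(1)$ where $P>0$ and $\Phi(-1)$ elsewhere. Since $1-|P|/\sqrt{v}\leq V/v$, we have
	\[\Psi-CV/v\leq\Phi(P/\sqrt{v})\leq\Psi.\]
	By \eqref{eq:Vsmall} and \eqref{eq:Phi}, $\int\Psi\,d\nu\geq\int\Psi\,dm-C\delta$, which means that
	\[\nu\{P>0\}\geq m\{P>0\}-C\delta.\]
	The same estimate for $-P$ gives the opposite inequality, as $m\{P=0\}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus} (b)]
	This time set $b:=\lambda^2+v$. For $X^{-1}\leq\lambda\leq X$, Lemma~\ref{lem:transfer} applies to $B:=X^2b$ with either $U:=XP$ or $U:=X\lambda$. In both cases \eqref{eq:grad} gives $B|\nabla(U/B)|^2\leq9V/(\tau^2b)$. We have
	\[\frac{v-V}{b}=\frac{|P|^2}{b}\leq\frac{|P|^2}{\lambda^2+|P|^2}\leq1-\frac{\lambda^2}{b}=\frac{v}{b},\]
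	so the first choice of $U$ bounds the $\nu$-integral of the middle term from below and the second bounds it from above. The result is
	\begin{equation} \label{eq:resolvent}
		\left|\int\frac{|P|^2}{\lambda^2+|P|^2}\,d\nu-\int\frac{v}{\lambda^2+v}\,dm\right|\leq C\int\frac{V}{\lambda^2+v}\,dm+e^{-K^3}.
	\end{equation}
	For $\lambda<X^{-1}$, we bound the left hand side by $1$. For $\lambda>X$, we bound it by $\lambda^{-2}\int v\,dm$, using that $\int|P|^2\,d\nu=\int|P|^2\,dm$. From \eqref{eq:conc} with $g=\log v$ and $\Lambda=2/\tau\leq K/\log K$, we find that
	\[\int v\,dm\leq CK\exp\left(\frac{CK^2}{(\log K)^2}\right).\]

	Multiply by $\lambda^{p-1}$ and integrate over $0<\lambda<\infty$, using the formula
	\[\int_0^\infty\frac{\lambda^{p-1}}{\lambda^2+y}\,d\lambda=\frac{\pi}{2\sin(\pi p/2)}\,y^{p/2-1}\qquad(y>0).\]
	The two outer ranges and the term $e^{-K^3}$ contribute at most
	\[C_p\left(X^{-p}+X^{p-2}\int v\,dm+X^pe^{-K^3}\right)\leq C_pe^{-c_pK^2}\leq C_p\delta^p.\]
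	Since $Vv^{p/2-1}\leq V^{p/2}$ and $\int v^{p/2}\,dm\geq1/2$, we conclude from \eqref{eq:Vsmall} that
	\[\left|\int|P|^p\,d\nu-\int v^{p/2}\,dm\right|\leq C_p\delta^p\int v^{p/2}\,dm.\]
	This holds in particular for $\nu=m$. If $C_p\delta^p\leq1/2$, then the estimates for $\nu$ and for $m$ together give the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:zeros}} \label{sec:zeros}
The estimate \eqref{eq:herm} says nothing about a set of $t$ of density $\eta$, and such a set could in principle carry many zeros. We will therefore prove only lower bounds for the number of zeros in a strip. The upper bounds will follow because the total number of zeros is known.

\begin{lem} \label{lem:var}
	If $P\not\equiv0$ has degree at most $D$, then the variance of $\log|P|$ with respect to $m$ is at most $8D^2$.
\end{lem}

\begin{proof}
	For $|z|\leq1$, the function $\log|1-ze^{\pm it}|$ has mean $0$ and $L^2$ norm at most $1$. Hence the variance of $\log|g|$ is at most $4D^2$ for $g$ as in \eqref{eq:factor}, and its mean is at least the logarithm of the modulus of the leading coefficient. Induction on $L$ now shows that $u:=\log|P|$ is in $L^2(m)$.

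	Fix signs $\varepsilon_j$. Averaging $u$ over the circles $t\mapsto(\theta_j+t\varepsilon_j\ell_j)_j$ retains exactly the frequencies $\alpha$ with $\sum_j\varepsilon_j\ell_j\alpha_j=0$. By the estimate in one variable, the sum of $|\widehat{u}(\alpha)|^2$ over the other frequencies is at most $4D^2$. Each $\alpha\neq0$ is among the latter for at least half of the choices of signs.
\end{proof}

In the rest of this section $\eta\leq1$, and $\mathbb{E}_T$ denotes the average over $\chi=\chi_t$ for $0\leq t\leq T$.

\begin{lem} \label{lem:local}
	Let $x_0$ be real and $w>0$. Suppose that $\phi\geq0$ is smooth and supported in $[x_0-w,x_0+w]$, and that $\phi+w^2|\phi''|\leq C$. Then
	\[\frac{2\pi}{T}\sum_{-w\leq\gamma\leq T+w}\phi(\beta)\geq\int\phi\,d\mu-C\eta^{1/6}\left(\frac{d}{w}+\mu(I)\right),\]
	where $I:=[x_0-5w,x_0+5w]$ and the sum is over the zeros $\beta+i\gamma$ of $f$.
\end{lem}

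\begin{proof}
	Let $\mathbb{D}_k$ be the disc with centre $x_0$ and radius $kw$. Fix a smooth probability density $\psi$ supported in $[-1,1]$ and set $\Theta(x+iy):=\phi(x)\psi(y/w)/w$. Then $\Theta$ is supported in $\mathbb{D}_2$ and $|\Delta\Theta|\leq Cw^{-3}$. Let $a$ be the right derivative of $\mathscr{J}$ at $x_0$, and define
	\[Y(\chi,s):=\log\left|\frac{f_\chi(s)}{f_\chi(x_0)}e^{-a(s-x_0)}\right|.\]
	This makes sense for almost every $\chi$ and for almost every $\chi_t$. By Green's formula,
	\[Z(\chi):=\iint Y(\chi,x+iy)\,\Delta\Theta(x+iy)\,dxdy=2\pi\sum_{f_\chi(s)=0}\Theta(s)\geq0.\]
	The left hand side in the lemma is at least $\mathbb{E}_TZ$. The mean of $Y(\cdot,x+iy)$ with respect to $m$ is $\mathscr{J}(x)-\mathscr{J}(x_0)-a(x-x_0)$, so $\int Z\,dm=\int\phi\,d\mu$. For $x\in I$, this mean lies between $0$ and $5w\mu(I)$. Setting $S:=d+w\mu(I)$, we get from Lemma~\ref{lem:var} that
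	\begin{equation} \label{eq:Y2}
		\int Y(\chi,s)^2\,dm(\chi)\leq CS^2\qquad(s\in\mathbb{D}_5).
	\end{equation}

	Let $H:=S\eta^{-1/2}$, let $Y_H$ be $Y$ truncated to $[-H,H]$, and let $Z_H$ be the integral defining $Z$ with $Y_H$ in place of $Y$. Note that $|Y-Y_H|\leq Y^2/H$. For fixed $s$, each condition $Y(\chi,s)>y$ says that a Hermitian form is positive. By \eqref{eq:herm}, the distribution functions of $Y(\cdot,s)$ under $\mathbb{E}_T$ and $m$ differ by at most $C\eta$. Together with \eqref{eq:Y2}, this yields
	\begin{align}
		\left|\mathbb{E}_TZ_H-\int Z\,dm\right|&\leq\frac{C}{w}\left(\eta H+\frac{S^2}{H}\right)\leq C\eta^{1/2}\frac{S}{w}, \label{eq:ZH1}\\
		\mathbb{E}_TZ_H^2&\leq\frac{C}{w^2}\left(S^2+\eta H^2\right)\leq C\frac{S^2}{w^2}. \label{eq:ZH2}
	\end{align}

	Next let $M:=S\eta^{-1/6}$, and call $\chi$ \emph{bad} if the average of $e^{2Y(\chi,\cdot)}$ over $\mathbb{D}_4$ exceeds $e^{2M}$. For bad $\chi$ we have $Y>M$ somewhere in $\mathbb{D}_4$, so the average of $|Y|$ over $\mathbb{D}_5$ exceeds $M/25$ by subharmonicity. By \eqref{eq:Y2}, the bad set has $m$-measure at most $C\eta^{1/3}$. It is also defined by the positivity of a Hermitian form, so by \eqref{eq:herm} its probability under $\mathbb{E}_T$ is at most $C\eta^{1/3}$. From \eqref{eq:ZH2} we get
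	\begin{equation} \label{eq:bad}
		\mathbb{E}_T\big(|Z_H|\mathbf{1}_{\mathrm{bad}}\big)\leq C\eta^{1/6}S/w.
	\end{equation}

	If $\chi$ is not bad, then $Y\leq M+\log4$ in $\mathbb{D}_3$, again by subharmonicity, while $Y(\chi,x_0)=0$. We represent the non-negative function $M+\log4-Y$ by the Poisson--Jensen formula in $\mathbb{D}_3$. The quadratic mean over $\mathbb{D}_2$ of each Poisson kernel and of each Green function is at most a constant times its value at $x_0$. Hence the average of $Y^2$ over $\mathbb{D}_2$ is at most $CM^2$, and
	\begin{equation} \label{eq:good}
		|Z(\chi)-Z_H(\chi)|\leq\frac{CM^2}{Hw}=C\eta^{1/6}\frac{S}{w}.
	\end{equation}
	Since $Z\geq0$, we may discard the bad set when bounding $\mathbb{E}_TZ$ from below. The lemma follows from \eqref{eq:ZH1}, \eqref{eq:bad} and \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
	Let $n_-$ and $n_+$ be the smallest and largest $n$ with $a_n\neq0$. The slopes of $\mathscr{J}$ at $\pm\infty$ show that $\mu(\mathbb{R})=\log(n_+/n_-)$. A classical result on exponential sums \cite[Part~III, Problem~206.2]{PS72} states that the number of zeros of $f$ with $T_1\leq\gamma\leq T_2$ is
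	\begin{equation} \label{eq:polya}
		\frac{T_2-T_1}{2\pi}\,\mu(\mathbb{R})+O(N),
	\end{equation}
	with an absolute implied constant. In particular, we may assume that $\eta$ is small, so that $A\geq4$.

	Set $w(x):=\min(x-\sigma,\sqrt{T})/10$. Define $x_0:=\sigma+h/2$ and $x_{j+1}:=x_j+w_j$, where $w_j:=w(x_j)$. Fix a smooth non-decreasing function $\vartheta$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and set
	\[\phi_j(x):=\vartheta\left(\frac{x-x_{j-1}}{w_{j-1}}\right)-\vartheta\left(\frac{x-x_j}{w_j}\right)\qquad(j\geq1).\]
	Then $\mathbf{1}_{[\sigma+h,\infty)}\leq\sum_j\phi_j\leq\mathbf{1}_{(\sigma,\infty)}$. Since $w$ is non-decreasing and $1/10$-Lipschitz, Lemma~\ref{lem:local} applies to $\phi_j$ with centre $x_j$ and width $w_j$, and the intervals $[x_j-5w_j,x_j+5w_j]$ have bounded overlap.

	We need only those $j$ for which $\int\phi_j\,d\mu>0$. If some $f_\chi$ has a zero with real part $x$, then two non-zero terms $|a_n|n^{-x}$ are within a factor $N$ of each other. The support of $\mu$ is therefore covered by at most $N^2$ intervals of length $2N\log N$. Thus at most $CN^2$ of the relevant $j$ have $w_j=\sqrt{T}/10$. The other $w_j$ grow geometrically, so the sum of $d/w_j$ over the relevant $j$ is at most
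	\[C\left(\frac{d}{h}+\frac{dN^2}{\sqrt{T}}\right)\leq C\left(\frac{d}{h}+\log N\right).\]
	We add the estimates from Lemma~\ref{lem:local}. By \eqref{eq:polya}, the zeros with $\gamma\notin[0,T]$ contribute at most $CT^{-1/2}\log N\leq C\eta\log N$. This proves the lower bound.

	The same argument, reflected about $\sigma$, shows that the number of zeros with $\beta<\sigma$ and $0\leq\gamma\leq T$ is at least
	\[\frac{T}{2\pi}\Big(\mu\big((-\infty,\sigma-h]\big)-E\Big).\]
	Subtracting this from \eqref{eq:polya}, we obtain the upper bound.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}
\subsection{} Theorem~\ref{thm:mean} also holds for the means \eqref{eq:poisson} with $\theta=0$ and $\alpha=T^2$. To see this, cut the real line into intervals of length $T$. On each of them the Poisson kernel is constant up to a factor $1+O(1/T)$, and Theorem~\ref{thm:mean} applies to every vertical translate of $f$. For Dirichlet polynomials, this gives a uniform rate for every $0<p<\infty$ in the limit formula with which the subordination argument of \cite{Brevig17} begins.

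\subsection{} Suppose that $T$ is a prime number. The uniform measure on the Dirichlet characters modulo $T$ is $3K^2$-uniform with the parameters of Section~\ref{sec:reduction}, since the integers $n$ and $n'$ in \eqref{eq:gap} are distinct and smaller than $T$. Theorems~\ref{thm:dist} and~\ref{thm:mean} therefore remain true for the sums $\sum_{n\leq N}a_n\chi(n)$, averaged over all characters modulo $T$.

In particular, let $T\to\infty$ and $N\leq\exp((\log T)^{1/2-\varepsilon})$. Any limit law for sums of Steinhaus random multiplicative functions, whatever the weights and the normalization, then holds also for the corresponding zeta sums and character sums. The same is true of any asymptotic formula for an absolute moment of fixed positive order.

\subsection{} We leave two questions open.
\begin{enumerate}
	\item[(a)] Does the error in Theorem~\ref{thm:dist} tend to $0$ as $A\to\infty$, uniformly in $d$? What about Theorem~\ref{thm:mean} for $p<2$?
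	\item[(b)] Is $T^{-1}\int_0^T\log|f(it)|\,dt=\mathscr{J}(0)+o(1)$, uniformly in the coefficients, when $\log T$ exceeds a fixed power of $\log N$?
\end{enumerate}
In our proof, the dependence on $d$ in (a) stems from the second inequality in \eqref{eq:norms}. Question (b) is the endpoint $p=0$ of Theorem~\ref{thm:mean}. It asks for an analogue of the quantitative Lawton theorem of Dimitrov and Habegger \cite{DH19} in which the number of terms plays no role. The obstacle is that $|f(it)|$ might be extremely small on a set too thin for Theorem~\ref{thm:dist} to detect.

\end{document}
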